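\documentclass[12pt]{article}
\usepackage{times,fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ket}[1]{|#1\rangle}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Nearly optimal quantum cut query algorithms for\\ connected components and spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
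A cut query to an unknown simple graph on $n$ vertices names a set of vertices and is answered with the number of edges leaving that set. We give a quantum algorithm that finds all connected components, with high probability, using $O(\log(n)(\log\log n)^2)$ cut queries. Since $\Omega(\log n)$ queries are necessary, this is optimal up to the factor $(\log\log n)^2$. The earlier bounds were $O(\log(n)^6)$, due to Lee, Santha, and Zhang, and $O(\log(n)^5)$, due to Auza and Lee.

Those algorithms work by discovering edges and contracting them, whereas ours identifies no edges. We prove that finding a spanning forest is in fact strictly harder: $O(\log(n)^3)$ quantum cut queries suffice and $\Omega(\log(n)^3/\log\log n)$ are necessary. We also test bipartiteness and acyclicity with $O(\log(n)(\log\log n)^2)$ queries.

The algorithm for components combines randomly shifted distances with a way of running many unreliable breadth-first searches on the same queries. The lower bound combines a direct product argument with the hardness of finding an element of a set from a linear sketch.
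\end{abstract}

\section{Introduction}
For a simple undirected graph $G=(V,E)$ on $n$ vertices and a set $S\subseteq V$, let $c(S)$ be the number of edges between $S$ and $V\setminus S$. A \emph{cut query} is an evaluation of $c$. We ask how many cut queries a quantum algorithm needs to find the connected components of $G$, and how many it needs to find a spanning forest. We answer both questions up to powers of $\log\log n$.

The function $c$ is submodular, which makes cut queries a testing ground for submodular function minimization \cite{RSW18}. Connectivity is the simplest problem of this kind, as it asks whether the minimum over nontrivial cuts is zero. A randomized algorithm needs $\Omega(n/\log n)$ cut queries to decide it, by the communication lower bound of \cite{BFS86}, and $O(n)$ queries are enough \cite{AEG22}.

Lee, Santha, and Zhang \cite{LSZ21} discovered that quantum algorithms do exponentially better. They find the connected components with $O(\log(n)^6)$ cut queries. With $O(\log(n)^8)$ queries they find a spanning forest and test bipartiteness and acyclicity. Auza and Lee \cite{AL21} then found a spanning forest with $O(\log(n)^5)$ queries. To our knowledge, this was the best bound for each of these problems, including the decision version of connectivity.

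Our main result is that $O(\log(n)(\log\log n)^2)$ quantum cut queries determine the connected components with error $O(n^{-3})$ (Theorem~\ref{thm:main}). Outputting the components takes $\Omega(\log n)$ queries even for perfect matchings (Theorem~\ref{thm:cclower}), so the exponent of $\log n$ cannot be lowered. The same upper bound holds for bipartiteness and acyclicity (Theorem~\ref{thm:bip}). The $\log\log n$ factors pay for the fact that we can only test unreliably which vertices have a neighbor in a given set. With an exact test, $O(\log n)$ queries suffice (Theorem~\ref{thm:exact}). In particular, $O(\log n)$ classical matrix-vector products with the adjacency matrix determine the components, where \cite{AL21} used $O(\log(n)^4)$.

For spanning forest the right exponent is three. We give an algorithm making $O(\log(n)^3)$ cut queries (Theorem~\ref{thm:sfupper}) and show that every bounded-error quantum algorithm makes $\Omega(\log(n)^3/\log\log n)$ of them (Theorem~\ref{thm:sflower}). Our bound for components is therefore out of reach of any algorithm that builds a spanning forest along the way.

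\subsection{Our techniques}
As in \cite{LSZ21,AL21}, the only quantum step of our algorithms is the Bernstein--Vazirani algorithm \cite{BV97}. We use it to multiply the adjacency matrix by a vector modulo $2$, at a cost of $O(1)$ cut queries. Applied to a random subset of $S$, such a product alerts each neighbor of $S$ with probability $1/2$ and never alerts another vertex. This gives an unreliable form of breadth-first search, which we call a \emph{wave}.

We use waves to give each vertex a string of $O(\log n)$ random bits. The strings of adjacent vertices agree in most positions, and the strings of vertices in different components are independent. Comparing strings then reveals the components. To produce one bit, each vertex starts spreading a random color at a random time, and keeps the first color to reach it. This is the random shift clustering of Miller, Peng, and Xu \cite{MPX13}. It takes a search of depth $O(\log n)$, and making one step of the search reliable takes $O(\log n)$ products. A direct implementation would thus cost $O(\log(n)^3)$.

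The saving comes from running the waves one behind another on the same queries. The difficulty is that a vertex reached late by one wave may transmit while its neighbors are listening for the next. We prevent this with a \emph{guide}, an estimate of the arrival times that confines each vertex to a short time window. Starting from a trivial guide, we use each guide to compute one that is twice as accurate, until the arrival times for one choice of start times are known exactly. All the bits are then generated by perturbing these start times by $O(\log\log n)$, so that one guide serves for all of them.

For the spanning forest lower bound we take a bipartite graph with $\sqrt n$ vertices on one side. A spanning forest names a neighbor of every vertex on the large side. The part of the queries that concerns the small side is short, and can be fixed at a modest cost in success probability. A direct product argument then yields a procedure that finds a neighbor of one vertex with polynomially small error, and whose output probabilities are low-degree trigonometric polynomials. We rule this out by adapting an argument of Kapralov et al.\ \cite{KNP17}.

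\subsection{Related work}
Lemma~\ref{lem:shift} is a discrete form of a known property of exponential shifts \cite{MPX13,MPVX15}. Pipelined waves were introduced for noiseless beeping networks by Ghaffari and Haeupler \cite{GH13}. Chang et al.\ \cite{CDHP20} use distance estimates to decide when a vertex takes part in a search, with the aim of saving energy. Halving the error of a distance estimate in each phase is in the spirit of scaling algorithms \cite{Gab85}. The counters in Theorem~\ref{thm:exact} were suggested by the random walk perturbations of \cite{DLN13}.

Our spanning forest algorithm is the Bor\r{u}vka scheme of \cite{AL21}, with a cheaper edge finding step based on $\ell_0$-sampling \cite{JST11}. The game in Lemma~\ref{lem:one}, and the estimate showing that it is usually won, come from the classical lower bound for the universal relation \cite{KNP17}. Nelson and Yu \cite{NY19} used many copies of that problem to prove an $\Omega(\log(n)^3)$ lower bound for classical one-round sketches of spanning forests. Our setting also allows adaptivity and superposition. We handle these with the polynomial method \cite{BBC01} and the technique of tensoring dual solutions (see \cite{MS07}).

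\subsection{Organization}
Section~\ref{sec:pre} contains the model and two primitives. Section~\ref{sec:dist} develops waves and computes distances with them. The main theorem and its applications are in Section~\ref{sec:cc}, and both bounds for spanning forest are in Section~\ref{sec:sf}. Section~\ref{sec:end} lists what remains open.

\section{Preliminaries and primitives}\label{sec:pre}
All graphs are simple, $n$ is sufficiently large, and $\log$ has base $2$. We write $[M]=\{1,\dots,M\}$ and identify sets with their characteristic vectors. The adjacency matrix of $G$ is $A$, and $d(u,v)$ is the distance in $G$, which is infinite between different components.

A quantum cut query is the unitary $\ket{x}\ket{b}\mapsto\ket{x}\ket{b+c(x)\bmod Q}$, where $Q=n^2$. Negating $b$ before and after a query gives the inverse unitary. Writing the answer by bitwise XOR instead changes query counts by at most a factor of two.

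\begin{definition}[Parity product]
A \emph{parity product} takes $y\in\{0,1\}^V$ and returns $Ay \bmod 2$.
\end{definition}

\begin{lemma}\label{lem:parity}
A parity product can be computed without error using $8$ quantum cut queries.
\end{lemma}
\begin{proof}
An edge is cut by $x\oplus y$ if and only if it is cut by exactly one of $x$ and $y$. The number of edges cut by both is therefore $(c(x)+c(y)-c(x\oplus y))/2$. Modulo $2$, this number equals
\[
\sum_{\{u,v\}\in E}(x_u+x_v)(y_u+y_v)=x^TAy+\sum_{\{u,v\}\in E}(x_uy_u+x_vy_v)\equiv x^TAy+c(x\wedge y)\enspace.
\]
So four cut values determine $x^TAy \bmod 2$. Computing and uncomputing them prepares the state $2^{-n/2}\sum_x(-1)^{x^TAy}\ket{x}$, whose Hadamard transform is $\ket{Ay\bmod 2}$.
\end{proof}

For $0<p<1$, let $\Geo(p)$ be the distribution on nonnegative integers with $\Pr[\delta\ge j]=p^j$ for all $j\geq 0$.

\begin{lemma}[cf.\ \cite{MPX13,MPVX15}]\label{lem:shift}
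Let $(x_s)$ be a finite nonempty family of integers and let $X_s=x_s-\delta_s$, where the $\delta_s\sim\Geo(p)$ are independent. For integers $h\ge0$ and $k\ge1$, the probability that more than $k$ indices $s$ satisfy $X_s\le h+\min_{s'}X_{s'}$ is at most $(1-p^{h+1})^k$.
\end{lemma}
\begin{proof}
We may assume there are more than $k$ indices. Sort them by increasing $X_s$, breaking ties in a fixed order. Condition on the set $K$ of the first $k$ indices and on all values outside $K$, and let $y$ be the least of those values. For each $s\in K$ separately, the conditioning says that $X_s\le y$ or that $X_s\le y-1$, according to the tie-breaking order. These $k$ variables thus remain independent. By memorylessness, each is at most $y-h-1$ with probability at least $p^{h+1}$. If this happens for one of them, then no index outside $K$ is within $h$ of the minimum.
\end{proof}

\section{Computing distances}\label{sec:dist}
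Throughout this section $D$ is a positive integer and $m=\ceil{\log(100D)}$.

\begin{definition}[Schedule, arrival time]
A \emph{schedule} is a function $\sigma:V\to\{0,\dots,D\}\cup\{\infty\}$. Its \emph{arrival time} at $v$ is $f_\sigma(v)=\min_{s\in V}(\sigma(s)+d(s,v))$.
\end{definition}

If $\sigma$ is finite, then $0\le f_\sigma\le\sigma\le D$, and $f_\sigma$ changes by at most $1$ across an edge. Moreover, if $s$ attains the minimum for $v$ and $s=v_0,\dots,v_\ell=v$ is a shortest path, then
\begin{equation}\label{eq:path}
\ell\le D \qquad\text{and}\qquad f_\sigma(v_i)=\sigma(s)+i\quad\text{for } 0\le i\le\ell\enspace.
\end{equation}
Indeed, an earlier arrival at $v_i$ would give an earlier arrival at $v$.

\begin{definition}[Guide, window]
For an integer $w\ge1$, a \emph{guide of width $w$} is a function $g:V\to\{0,\dots,D\}$ with $|g(u)-g(v)|\le w$ for all $\{u,v\}\in E$. The \emph{window} of $v$ is $I(v)=[g(v)-2w,\,g(v)+2w]$.
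\end{definition}

\subsection{Waves}
Algorithm~\ref{alg:wave} is a breadth-first search in which a vertex transmits and listens only during its window. The subset $Y_j$ in step $t$ is chosen with one fair coin for each vertex $u$. We regard the coins as tossed in advance, and say that the coin indexed by $(u,t,j)$ belongs to $u$.

\begin{algorithm}[ht]
\caption{Wave$(\sigma,g,w)$}\label{alg:wave}
\begin{algorithmic}[1]
\Require A schedule $\sigma$ and a guide $g$ of width $w$.
\Ensure An upper bound $a$ on $f_\sigma$.
\State $a(v)\gets\infty$ for all $v\in V$
\For{$t=-2w$ to $D+2w$}
  \State $S\gets\{u: t\in I(u),\ a(u)<\infty\}$
  \State Choose independent uniformly random subsets $Y_1,\dots,Y_m$ of $S$
  \State Compute $AY_1,\dots,AY_m$ modulo $2$
  \For{$v$ with $t\in I(v)$ and $a(v)=\infty$}
    \State \textbf{if} $\sigma(v)\le t$ or $(AY_j)_v$ is odd for some $j$ \textbf{then} $a(v)\gets t$
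  \EndFor
\EndFor
\State \Return $a$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Wave]\label{lem:wave}
The output $a$ of Wave$(\sigma,g,w)$ has the following properties.
\begin{enumerate}
\item $a(v)\ge f_\sigma(v)$ for all $v$.
\item For fixed $G,g,w$, the value $a(v)$ depends only on the values of $\sigma$ and the coins in the component of $v$.
\item Let $v_0,\dots,v_\ell$ be a path with $\ell\le D$, and suppose that $t_i=\sigma(v_0)+i$ satisfies $|t_i-g(v_i)|\le w$ for all $i$. Then $\Pr[a(v_\ell)\ge t_\ell+\Delta]\le 100^{-\Delta}$ for every integer $1\le\Delta\le w$.
\end{enumerate}
\end{lemma}
\begin{proof}
We set $a(v)=t$ only if $\sigma(v)\le t$ or some neighbor $u$ has $a(u)\le t-1$. The decision uses only the states and coins of $v$ and its neighbors. Items 1 and 2 follow by induction on $t$.

For item 3 we move a token along the path and count its \emph{misses}. Since $t_0\in I(v_0)$ we have $a(v_0)\le t_0$. Place the token on $v_0$ after step $t_0$. Suppose that after step $t_i+k$ the token is on $v_i$ with $k$ misses, where $i<\ell$ and $k<\Delta$, and that $a(v_i)\le t_i+k$. The next step is
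\[
t=t_i+k+1=t_{i+1}+k\enspace,
\]
which lies in both $I(v_i)$ and $I(v_{i+1})$ because $k+1\le w$. Hence $v_i\in S$, and conditioned on the past, the $m$ parities at $v_{i+1}$ are independent and uniform. If one of them is odd, then $a(v_{i+1})\le t$ and we advance the token. Otherwise, which has probability $2^{-m}$, the token stays and we count a miss.

If the token reaches $v_\ell$ with fewer than $\Delta$ misses, then $a(v_\ell)<t_\ell+\Delta$. There are at most $\ell^\Delta$ choices for the positions of the first $\Delta$ misses. Each choice fixes the steps at which they occur, and so has probability at most $2^{-m\Delta}$. Finally, $\ell2^{-m}\le1/100$.
\end{proof}

\begin{lemma}[Pipelining]\label{lem:pipe}
Let $g$ be a guide of width $w$ and let $\sigma_0,\dots,\sigma_{R-1}$ be schedules. The $R$ calls Wave$(\sigma_r,g,w)$, with independent coins, can be simulated exactly with $O(m(D+Rw))$ parity products in total.
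\end{lemma}
\begin{proof}
Run a clock $T$ from $-2w$ to $D+2w+6w(R-1)$. At time $T$, wave $r$ performs its step $T-6wr$, if it has such a step. For each $j\in[m]$ we add up modulo $2$ the vectors $Y_j$ of all these waves, and make one parity product with the sum.

Wave $r$ uses the entry at $v$ only if $T-6wr\in I(v)$. Wave $r'$ contributes to this entry only if $v$ has a neighbor $u$ with $T-6wr'\in I(u)$. When both hold,
\[
6w|r-r'|\le 2w+|g(u)-g(v)|+2w\le5w\enspace,
\]
and so $r=r'$. Every entry that a wave uses is thus the one it would have seen when run alone.
\end{proof}

In particular, the simulated waves are independent although they share queries. If $g$ is not a guide the simulation may be wrong, but it makes the same number of products.

\subsection{Refining a guide}
A wide guide leaves room for only a few waves. On the other hand, halving its error only requires us to exclude long delays, and these are very unlikely. The two effects balance.

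\begin{algorithm}[ht]
\caption{Arrival Times$(\tau)$}\label{alg:arrival}
\begin{algorithmic}[1]
\Require A finite schedule $\tau$.
\Ensure The function $f_\tau$, with high probability.
\State $g\gets\tau$, and $w\gets$ the least power of two larger than $D$
\While{$w>1$}
  \State $R\gets\ceil{2\log(n)/w}$
  \State $a_1,\dots,a_R\gets$ outputs of $R$ pipelined calls to Wave$(\tau,g,w)$
  \State $g\gets\min(g,a_1,\dots,a_R)$ pointwise, and $w\gets w/2$
\EndWhile
\State \Return $g$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:dist}
Algorithm~\ref{alg:arrival} makes $O((D+\log n)\log(2D)^2)$ parity products and returns $f_\tau$, except with probability $O(\log(2D)/n^4)$.
\end{theorem}
\begin{proof}
We maintain the invariant $f_\tau\le g<f_\tau+w$. It holds at the start, and for $w=1$ it says that $g=f_\tau$. Suppose it holds at the beginning of an iteration. Then $0\le g\le D$, and for every edge $\{u,v\}$,
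\[
g(u)-g(v)\le f_\tau(u)+w-1-f_\tau(v)\le w\enspace.
\]
So $g$ is a guide of width $w$ and Lemma~\ref{lem:pipe} applies.

Item 1 of Lemma~\ref{lem:wave} preserves the inequality $g\ge f_\tau$. For a vertex $v$, the path in \eqref{eq:path} meets the hypothesis of item 3, by the invariant. Take $\Delta=w/2$. By independence, the probability that $a_r(v)\ge f_\tau(v)+w/2$ for all $r$ is at most $100^{-Rw/2}\le n^{-5}$. The iteration therefore preserves the invariant except with probability $n^{-4}$.

There are $O(\log(2D))$ iterations. In each we have $Rw\le2\log n+2D$, so each makes $O(m(D+\log n))$ products.
\end{proof}

\section{A quantum algorithm for connected components}\label{sec:cc}
We begin with an outline. The algorithm has three stages.
\begin{enumerate}
\item Draw a random schedule $\tau$ and compute $f_\tau$ exactly. With high probability, at each vertex only polylogarithmically many sources come close to arriving first.
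\item Perform $O(\log n)$ trials. A trial perturbs $\tau$ by $O(\log\log n)$, which usually creates a clear winner among these few sources. The winner passes a random bit to the vertex and to its neighbors.
\item Link the vertices that received the same bit in most trials.
\end{enumerate}
We fix the following parameters. Let $p=0.99$ and $q=p^2$. Let $W$ be the least integer with $p^{W-3}\le1/(600\ln n)$, and let $D=W+\ceil{500\ln n}$. Then $D=O(\log n)$, and both $W$ and $m$ are $O(\log\log n)$.

\subsection{Auxiliary subroutines}
\begin{definition}[Candidates, good schedule]
For $\tau:V\to\mathbb{Z}$, with $f_\tau$ given by the same formula as before, the set of \emph{candidates} of $v$ is
\[
C(v)=\{s:\tau(s)+d(s,v)\le f_\tau(v)+W+2\}\enspace.
\]
We call $\tau$ \emph{good} if $W\le\tau(v)\le D$ and $|C(v)|\,q^W\le1/100$ for every $v$.
\end{definition}

\begin{lemma}\label{lem:good}
Let $\tau(s)=D-\delta_s$, where the $\delta_s\sim\Geo(p)$ are independent. Then $\tau$ is good with probability at least $1-2n^{-4}$.
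\end{lemma}
\begin{proof}
Fix $v$. First, $\Pr[\tau(v)<W]\le p^{500\ln n}\le n^{-5}$. Next apply Lemma~\ref{lem:shift} to the vertices $s$ in the component of $v$, with $x_s=D+d(s,v)$, $h=W+2$, and $k=\ceil{5p^{-(W+3)}\ln n}$. It gives $|C(v)|\le k$, except with probability $\exp(-kp^{W+3})\le n^{-5}$. We have $kq^W\le6p^{W-3}\ln n\le1/100$, so a union bound over $v$ finishes the proof.
\end{proof}

\begin{algorithm}[ht]
\caption{Trial$(\tau,g)$}\label{alg:trial}
\begin{algorithmic}[1]
\Require A good schedule $\tau$ and the function $g=f_\tau$.
\Ensure A bit $z(v)$ for every vertex $v$.
\State For each $s\in V$ independently draw $\xi_s\sim\Geo(q)$ and a uniform color $b_s\in\{0,1\}$
\State $\sigma(s)\gets\tau(s)-\min(\xi_s,W)$ for all $s$
\For{$b\in\{0,1\}$}
  \State $\sigma_b(s)\gets\sigma(s)$ if $b_s=b$, and $\sigma_b(s)\gets\infty$ otherwise
  \State $a_b\gets$ Wave$(\sigma_b,g,W)$
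\EndFor
\State $z(v)\gets$ the color $b$ with smaller $a_b(v)$, breaking a tie by a fresh fair coin of $v$
\State \Return $z$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Trial]\label{lem:trial}
Fix a good $\tau$, and let $z$ be the output of Trial$(\tau,f_\tau)$ (Algorithm~\ref{alg:trial}).
\begin{enumerate}
\item If $u$ and $v$ lie in different components, then $\Pr[z(u)=z(v)]=1/2$.
\item If $\{u,v\}\in E$, then $\Pr[z(u)=z(v)]\ge0.9$.
\end{enumerate}
\end{lemma}
\begin{proof}
The calls to Wave are legitimate, since $0\le\sigma\le D$ and $f_\tau$ is a guide of width $W$.

Flipping all colors and tie-breaking coins, and exchanging the coins of the two waves, preserves the distribution and flips $z$. So each $z(v)$ is uniform. By item 2 of Lemma~\ref{lem:wave}, $z(v)$ depends only on the random choices made in the component of $v$. Bits in different components are thus independent, which proves the first item.

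Now let $\{u,v\}\in E$. As $\tau$ is good, we have $\xi_s\le W$ for all $s\in C(v)$, except with probability $0.01$. Apply Lemma~\ref{lem:shift} to the values $\tau(s)+d(s,v)-\xi_s$ for $s\in C(v)$, with $k=1$ and $h=2$. Except with probability $1-q^3\le0.06$, one of them is smaller than all the others by at least $3$. Assume that both events hold. Then some $s^*\in C(v)$ satisfies
\begin{equation}\label{eq:gap}
\sigma(s)+d(s,v)\ge\sigma(s^*)+d(s^*,v)+3
\end{equation}
for all other $s\in C(v)$.

Inequality \eqref{eq:gap} also holds for $s\notin C(v)$. Its left side is then at least $f_\tau(v)+3$, because $\sigma\ge\tau-W$. Its right side is at most $f_\tau(v)+3$, because $\sigma\le\tau$ and $C(v)$ contains a vertex attaining $f_\tau(v)$. Distances to $u$ and to $v$ differ by at most $1$. It follows that $s^*$ is the unique vertex attaining $f_\sigma(x)$, both for $x=u$ and for $x=v$.

Fix the $\xi_s$ and the colors, let $b=b_{s^*}$, and let $x\in\{u,v\}$. Item 1 of Lemma~\ref{lem:wave} gives
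\[
a_{1-b}(x)\ge f_{\sigma_{1-b}}(x)>f_\sigma(x)\enspace.
\]
By \eqref{eq:path} and $f_\tau-W\le f_\sigma\le f_\tau$, a shortest path from $s^*$ to $x$ meets the hypothesis of item 3 for the wave of color $b$. With $\Delta=1$ we get $a_b(x)\le f_\sigma(x)$, and hence $z(x)=b$, except with probability $0.01$. Altogether, $z(u)\ne z(v)$ has probability at most $0.01+0.06+2\cdot0.01<0.1$.
\end{proof}

\subsection{The main algorithm}
\begin{algorithm}[ht]
\caption{Connected components}\label{alg:cc}
\begin{algorithmic}[1]
\Require Parity products for an $n$-vertex graph $G$.
\Ensure The connected components of $G$, with high probability.
\State Draw $\tau$ as in Lemma~\ref{lem:good}, and abort if $\tau(s)<W$ for some $s$
\State $g\gets$ Arrival Times$(\tau)$
\State $R\gets\ceil{100\ln n}$
\State $z_1,\dots,z_R\gets$ independent calls to Trial$(\tau,g)$, with all $2R$ waves pipelined
\State $H\gets$ the graph on $V$ joining $u,v$ when $z_r(u)=z_r(v)$ for at least $0.7R$ values of $r$
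\State \Return the connected components of $H$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:cc} makes $O(\log(n)(\log\log n)^2)$ parity products and returns the connected components of $G$ with probability $1-O(n^{-3})$. Consequently, a quantum algorithm can find the components, and in particular decide connectivity, with $O(\log(n)(\log\log n)^2)$ cut queries and error $O(n^{-3})$.
\end{theorem}
\begin{proof}
Arrival Times makes $O(\log(n)(\log\log n)^2)$ products by Theorem~\ref{thm:dist}. The schedules of all trials can be drawn before any of their waves is run. By Lemma~\ref{lem:pipe}, the trials together make $O(m(D+RW))=O(\log(n)(\log\log n)^2)$ products.

By Lemma~\ref{lem:good} and Theorem~\ref{thm:dist}, $\tau$ is good and $g=f_\tau$, except with probability $O(n^{-3})$. Fix such $\tau$ and $g$. The pipelined trials are then independent and each obeys Lemma~\ref{lem:trial}. By Hoeffding's inequality, a given edge of $G$ is missing from $H$ with probability at most $\exp(-2(0.2)^2R)\le n^{-8}$. The same bound holds for the probability that $H$ joins a given pair from different components of $G$. If no pair fails in either way, then $G$ and $H$ have the same components. The statement about cut queries follows from Lemma~\ref{lem:parity}.
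\end{proof}

\subsection{Lower bound}
The next statement also follows from the lower bound of \cite{LSZ21} for learning regular graphs. We include a short direct proof.

\begin{theorem}\label{thm:cclower}
A quantum algorithm that outputs the connected components of every $n$-vertex graph with probability at least $2/3$ makes $\Omega(\log n)$ cut queries.
\end{theorem}
\begin{proof}
In the Fourier basis of the answer register, every cut oracle is a linear combination of the same $2^nQ$ projectors. With measurements deferred, the final states of a $T$-query algorithm on all inputs therefore lie in one subspace of dimension at most $(2^nQ)^T$. No measurement identifies a uniformly random one of $L$ states in this subspace with probability above $(2^nQ)^T/L$. There are $L=2^{\Omega(n\log n)}$ matchings with $\floor{n/2}$ edges, and each is determined by its components. Hence $T=\Omega(\log n)$.
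\end{proof}

\subsection{Applications}
In \cite{LSZ21}, bipartiteness and acyclicity are tested with a spanning forest. The standard double cover lets us work with components alone.

\begin{theorem}\label{thm:bip}
With $O(\log(n)(\log\log n)^2)$ cut queries and error $O(n^{-3})$, a quantum algorithm can decide whether $G$ is bipartite, output a bipartition if there is one, and decide whether $G$ is acyclic.
\end{theorem}
\begin{proof}
Let $G'$ have vertex set $V\times\{0,1\}$, with $(u,b)$ adjacent to $(v,1-b)$ whenever $\{u,v\}\in E$. A parity product for $G'$ consists of two parity products for $G$, so Theorem~\ref{thm:main} finds the components of $G'$. They tell us, for all $u$ and $v$, whether $G$ has a walk of even length and whether it has a walk of odd length from $u$ to $v$. This gives the components of $G$, and $G$ is bipartite exactly when it has no closed walk of odd length. In that case, choose a root in each component and let $S$ be the set of vertices at even distance from their root. Then $(S,V\setminus S)$ is a bipartition, and one more query gives $|E|=c(S)$. Finally, $G$ is acyclic exactly when it is bipartite and has $n-|E|$ components.
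\end{proof}

Comparing random strings gives an optimal algorithm when there is no noise. A \emph{Boolean product} takes $S\subseteq V$ and returns the vertices outside $S$ that have a neighbor in $S$. This is the master model of \cite{AL21}, and one matrix-vector product over the integers simulates it.

\begin{theorem}\label{thm:exact}
A classical randomized algorithm finds the connected components with $O(\log n)$ Boolean products and error $O(n^{-3})$.
\end{theorem}
\begin{proof}
Let $k=\ceil{250\ln n}$. Give each vertex $s$ a counter $X_s(t)$, equal to $0$ for $t\le0$, which in each later step independently increases by $1$ with probability $1/10$. Let $h_t(v)=\max_sX_s(t-d(s,v))$, where $s$ ranges over the component of $v$. Then $h_0=0$, $h_t\le h_{t+1}\le h_t+1$, and
\[
h_{t+1}(v)=\max\Big(X_v(t+1),\ \max_{u:\{u,v\}\in E}h_t(u)\Big)\enspace.
\]
Hence $h_t$ changes by at most $1$ across an edge. A vertex $v$ has a neighbor with a larger value exactly when it has a neighbor with value congruent to $h_t(v)+1$ modulo $3$. So three Boolean products, one for each residue class, compute $h_{t+1}$ from $h_t$. Compute $h_0,\dots,h_{3k}$, and link $u$ and $v$ if $h_t(u)\le h_{t+1}(v)$ and $h_t(v)\le h_{t+1}(u)$ for all $0\le t<3k$. Adjacent vertices are always linked. Output the components of the graph of links.

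Let $u$ and $v$ lie in different components. By Hoeffding's inequality and a union bound, $h_{3k}(v)\le k/2$ except with probability $ne^{-2k/75}\le n^{-5}$. Fix counters in the component of $v$ for which this holds. Then $h_{3i}(v)=h_{3i+3}(v)$ for at least $k/2$ values $0\le i<k$. A link forces $h_{3i+1}(u)=h_{3i+2}(u)$ for each such $i$.

Now reveal the counters in the component of $u$ gradually, so that at time $t$ the counter of $s$ is known up to step $t-d(s,u)$. Some $s$ with $d(s,u)\le t$ attains $h_t(u)$, and its next increment is still unrevealed. So $h_{t+1}(u)>h_t(u)$ with conditional probability at least $1/10$. The probability of a link is thus at most $n^{-5}+0.9^{k/2}\le2n^{-5}$. Take a union bound over pairs.
\end{proof}

This is optimal, since a Boolean product returns $n$ bits and the components of a random matching carry $\Omega(n\log n)$ bits. The algorithm also runs in $O(\log n)$ rounds of the one-bit broadcast congested clique with known identifiers: in round $t$, vertex $v$ announces $h_t(v)-h_{t-1}(v)$. That matches the $\Omega(\log n)$ lower bound of Pai and Pemmaraju \cite{PP19} for computing components in this model.

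\section{Spanning forest}\label{sec:sf}
The graph $H$ in Algorithm~\ref{alg:cc} may contain many pairs that are not edges of $G$. We now determine the cost of finding actual edges, starting with the upper bound.

\begin{theorem}\label{thm:sfupper}
A quantum algorithm can output a spanning forest of $G$ with $O(\log(n)^3)$ cut queries and error $O(n^{-3})$.
\end{theorem}
\begin{proof}
We keep a partition of $V$ together with a spanning tree of each part, starting from singletons. In a round, color each part red or blue uniformly and independently. Then do the following for $j=1,\dots,\ceil{\log n}+1$. Form a set $Y$ by keeping each blue vertex independently with probability $2^{-j}$. Give each $u\in Y$ a fresh uniform label in $\F_2^L$, where $L=\ceil{6\log n}$. With $L$ parity products, compute for every vertex the sum of the labels of its neighbors in $Y$. \emph{Report} the pair $(v,u)$ if $v$ is red and its sum is the label of $u$. At the end of the round, each red part with a reported pair uses one such pair to attach itself to a blue part. We perform $\ceil{128\ln n}$ rounds, for a total of $O(\log(n)^3)$ products.

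For red $v$ and $u\in Y$, the pair $(v,u)$ is reported if $u$ is the only neighbor of $v$ in $Y$, and otherwise it is reported with probability $2^{-L}$. There are $O(n^2\log(n)^2)$ tests. Up to an error of $O(n^{-3})$, we may therefore analyze the process with no reports of the second kind. That process adds only edges of $G$ and creates no cycle.

Consider a part with an outgoing edge $\{v,u\}$, where $v$ is in the part. With probability $1/4$, $v$ is red and $u$ is blue. If $v$ has $k\ge1$ blue neighbors, then for the $j$ with $2k\le2^j<4k$ it has exactly one neighbor in $Y$ with probability $k2^{-j}(1-2^{-j})^{k-1}\ge1/8$. So the part attaches itself with probability at least $1/32$. Let $\Phi$ be the number of parts minus the number of components. At least $\Phi$ parts have an outgoing edge, so each round multiplies $\E[\Phi]$ by at most $31/32$. At the end $\Pr[\Phi>0]\le\E[\Phi]\le n^{-3}$.
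\end{proof}

\subsection{Lower bound}
Let $M=\floor{\sqrt n}$ and $N=n-M$. Our hard instances are bipartite graphs with $N$ left vertices and $M$ right vertices, in which left vertex $i$ has a nonempty neighborhood $B_i\subseteq[M]$. A spanning forest gives a tuple $J=(j_1,\dots,j_N)$ with $j_i\in B_i$ for all $i$. Set
\[
K=\frac{\ln n}{10},\qquad R=\Big\lfloor\frac{(\ln n)^2}{200}\Big\rfloor,\qquad s_0=\floor{\sqrt M},\qquad s_{r+1}=\floor{e^{-1/K}s_r}\enspace.
\]
For large $n$, $s_r\ge n^{1/8}$ implies $s_{r+1}\ge e^{-2/K}s_r$. Since $e^{-2R/K}s_0\ge n^{-1/10}s_0\ge n^{1/8}$, induction gives $s_0>s_1>\dots>s_R\ge n^{1/8}$. Let $\mu$ be the distribution that picks a uniform $r\in\{0,\dots,R-1\}$ and then a uniform $s_r$-element subset of $[M]$. We draw $B_1,\dots,B_N$ independently from $\mu$.

\begin{definition}[Rule]
Let $\Tor=(\mathbb{R}/2\pi\mathbb{Z})^T$, and let $\Vcal$ be the space of real trigonometric polynomials on $\Tor$ of degree at most $1$ in each variable. A \emph{rule of dimension $T$} consists of
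\begin{itemize}
\item a map $\phi(B)=\sum_{j\in B}\theta_j$ on subsets of $[M]$, where $\theta_1,\dots,\theta_M\in\Tor$, and
\item nonnegative polynomials $P_1,\dots,P_M\in\Vcal$ with $\sum_jP_j=1$.
\end{itemize}
Its \emph{success probability} is $\E_{B\sim\mu}\sum_{j\in B}P_j(\phi(B))$.
\end{definition}

We first turn a query algorithm into a rule that almost never fails.

\begin{lemma}\label{lem:product}
Suppose a quantum algorithm with $T\ge1$ cut queries outputs a spanning forest of every $n$-vertex graph with probability at least $2/3$. Then some rule of dimension $T$ has success probability $1-O(T/\sqrt n)$.
\end{lemma}
\begin{proof}
We may assume that the algorithm is unitary, with final state $\psi$, and ends with a projective measurement $(\Pi_J)_{J\in[M]^N}$. Let $\Pi$ be the sum of the $\Pi_J$ over $J\in B_1\times\dots\times B_N$. Then $\E\|\Pi\psi\|^2\ge2/3$.

\emph{Fixing the right side of the queries.}
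Write a query set as $(x,y)\in\{0,1\}^N\times\{0,1\}^M$. In the Fourier basis of the answer register, a query multiplies $\ket{x,y,k}$ by $\exp(2\pi\mathrm{i}\,k\,c(x,y)/Q)$, where
\begin{equation}\label{eq:cut}
c(x,y)=\sum_{i=1}^N\sum_{j\in B_i}y_j+\sum_{i=1}^Nx_i\sum_{j\in B_i}(1-2y_j)\enspace.
\end{equation}
For a sequence $\gamma=(y^t,k_t)_{t\in[T]}$, let $\psi_\gamma$ be the final vector when we project onto $y=y^t$ and $k=k_t$ just before query $t$, for every $t$. There are $\Lambda=(2^MQ)^T$ sequences and $\psi=\sum_\gamma\psi_\gamma$. By Cauchy--Schwarz, $\|\Pi\psi\|^2\le\Lambda\sum_\gamma\|\Pi\psi_\gamma\|^2$. We can thus fix a $\gamma$ with
\begin{equation}\label{eq:gamma}
\E\|\Pi\psi_\gamma\|^2\ge\frac{2}{3\Lambda^2}\enspace.
\end{equation}

Define $\phi$ by $(\theta_j)_t=2\pi k_t(1-2y^t_j)/Q$. For $\alpha=(\alpha_1,\dots,\alpha_N)\in\Tor^N$, define $\Psi(\alpha)$ with the same projections as $\psi_\gamma$, but with query $t$ replaced by multiplication by $\exp(\mathrm{i}\sum_ix_i\alpha_{i,t})$. Once $y$ is fixed, the first sum in \eqref{eq:cut} contributes only a global phase. So $\psi_\gamma$ equals $\Psi(\phi(B_1),\dots,\phi(B_N))$ up to a phase. For every $\alpha$ we have $\|\Psi(\alpha)\|\le1$, and the entries of $\Psi(\alpha)$ are multilinear in the numbers $\exp(\mathrm{i}\alpha_{i,t})$. Hence the functions $F_J(\alpha)=\|\Pi_J\Psi(\alpha)\|^2$ are nonnegative elements of $\Vcal^{\otimes N}$ with $\sum_JF_J\le1$.

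Define linear functionals on $\Vcal$ by $\mu_j(P)=\E_{B\sim\mu}[\mathbf{1}_{j\in B}\,P(\phi(B))]$. As the $B_i$ are independent,
\begin{equation}\label{eq:tensor}
\E\|\Pi\psi_\gamma\|^2=\sum_J(\mu_{j_1}\otimes\dots\otimes\mu_{j_N})(F_J)\enspace.
\end{equation}

\emph{The direct product bound.}
Let $\lambda$ be the best success probability of a rule with this $\phi$. It is the maximum of $\sum_j\mu_j(P_j)$ over nonnegative $P_j\in\Vcal$ with $\sum_jP_j=1$. This is a finite-dimensional conic program with a compact feasible set, and $P_j=1/M$ is strictly feasible. By strong duality there is a linear functional $\nu$ on $\Vcal$ with $\nu(1)=\lambda$ such that every $\nu-\mu_j$ is nonnegative on nonnegative polynomials.

The point evaluations form a compact set of functionals, all taking the value $1$ on the constant $1$. The convex cone they generate is therefore closed. By the separation theorem, this cone contains every functional that is nonnegative on nonnegative polynomials. So each $\nu-\mu_j$ is a nonnegative combination of point evaluations, as is each $\mu_j$. Any tensor product of $N$ such functionals is nonnegative on the nonnegative elements of $\Vcal^{\otimes N}$. Expanding $\nu^{\otimes N}=\bigotimes_i(\mu_{j_i}+(\nu-\mu_{j_i}))$, we conclude that \eqref{eq:tensor} is at most
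\[
\sum_J\nu^{\otimes N}(F_J)\le\nu^{\otimes N}(1)=\lambda^N\enspace.
\]
Together with \eqref{eq:gamma}, this gives $1-\lambda\le\ln(1/\lambda)\le\ln(3\Lambda^2/2)/N=O(T/\sqrt n)$.
\end{proof}

Next we show that such a rule must have large dimension. Following \cite{KNP17}, we use it to extract many elements from one set. Between extractions we discard random elements, so that the remaining set says little about the earlier answers.

\begin{lemma}\label{lem:one}
Every rule with success probability at least $1-n^{-1/3}$ has dimension $T=\Omega(\log(n)^3/\log\log n)$.
\end{lemma}
\begin{proof}
For $\alpha\in\Tor$ and a set $S_0\subseteq[M]$ of size $s_0$, consider the following game. In round $r=0,\dots,R-1$, draw $j_r$ according to
\[
\Pr[j_r=j]=P_j\big(\alpha-\phi(S_0\setminus S_r)\big)\enspace.
\]
If $j_r\notin S_r$, the game is lost. Otherwise let $S_{r+1}$ be a uniform $s_{r+1}$-element subset of $S_r\setminus\{j_r\}$. Let $\Win(S_0,\alpha)$ be the probability of surviving all rounds. From now on $S_0$ is uniformly random.

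\emph{The game is usually won when $\alpha=\phi(S_0)$.}
In this case $j_r$ is drawn with probabilities $P_j(\phi(S_r))$. Fix $r<R$ and a set $S$ of size $s_r$. To reach round $r$ with $S_r=S$, the set $S$ must lie in $S_0$ and survive each of $r$ subsamplings. This has probability at most
\[
\frac{\binom{s_0}{s_r}}{\binom{M}{s_r}}\prod_{i<r}\frac{\binom{s_{i+1}}{s_r}}{\binom{s_i-1}{s_r}}
=\frac{1}{\binom{M}{s_r}}\prod_{i<r}\frac{\binom{s_i}{s_r}}{\binom{s_i-1}{s_r}}
=\frac{1}{\binom{M}{s_r}}\prod_{i<r}\frac{1}{1-s_r/s_i}\enspace.
\]
Since $s_r/s_i\le e^{-(r-i)/K}$, the natural logarithm of the last product is at most
\[
\sum_{a\ge1}\sum_{b\ge1}\frac{e^{-ab/K}}{b}=\sum_{b\ge1}\frac{1}{b(e^{b/K}-1)}\le K\sum_{b\ge1}\frac1{b^2}\le2K\enspace.
\]
Let $\epsilon_r$ be the failure probability of the rule on a uniform set of size $s_r$. We have shown that the game is lost in round $r$ with probability at most $e^{2K}\epsilon_r=n^{1/5}\epsilon_r$. By hypothesis $\sum_r\epsilon_r\le Rn^{-1/3}$, so for large $n$,
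\begin{equation}\label{eq:win}
\E_{S_0}\Win(S_0,\phi(S_0))\ge1/2\enspace.
\end{equation}

\emph{The game is rarely won when $\alpha$ is fixed.}
Condition on reaching round $r$ with a given history $(j_i,S_i\setminus S_{i+1})_{i<r}$. The joint probability of this history and a given value of $S_r$ is the same for all $s_r$-element sets that avoid the removed elements. Thus $S_r$ is a uniform subset of the $M-s_0+s_r$ remaining elements, while the distribution of $j_r$ depends only on the history. The round is survived with probability at most $s_r/(M-s_0+s_r)\le s_0/M\le M^{-1/2}$. For every $\alpha$, therefore,
\begin{equation}\label{eq:lose}
\E_{S_0}\Win(S_0,\alpha)\le M^{-R/2}\enspace.
\end{equation}

\emph{Comparing the two cases.}
For fixed $S_0$, the function $\Win(S_0,\cdot)$ is a nonnegative combination of products of $R$ translates of the $P_j$. It is thus a nonnegative trigonometric polynomial of degree at most $R$ in each variable. It has at most $(2R+1)^T$ nonzero Fourier coefficients, and by nonnegativity none exceeds its mean in absolute value. So for uniform $\alpha\in\Tor$,
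\[
\Win(S_0,\phi(S_0))\le(2R+1)^T\,\E_\alpha\Win(S_0,\alpha)\enspace.
\]
Averaging over $S_0$ and using \eqref{eq:win} and \eqref{eq:lose} gives $(2R+1)^T\ge M^{R/2}/2$. The lemma follows, as $R=\Theta(\log(n)^2)$ and $\log M=\Theta(\log n)$.
\end{proof}

\begin{theorem}\label{thm:sflower}
A quantum algorithm that outputs a spanning forest of every $n$-vertex graph with probability at least $2/3$ makes $\Omega(\log(n)^3/\log\log n)$ cut queries.
\end{theorem}
\begin{proof}
Let $T$ be the number of queries, where we may assume $1\le T\le\log(n)^3$. For large $n$, Lemma~\ref{lem:product} gives a rule of dimension $T$ with success probability at least $1-n^{-1/3}$. Now apply Lemma~\ref{lem:one}.
\end{proof}

\section{Concluding remarks}\label{sec:end}
The quantum cut query complexity of a simple graph's connected components is $\log(n)^{1+o(1)}$, and that of a spanning forest is $\log(n)^{3-o(1)}$. The following questions remain.
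\begin{enumerate}
\item Can the $\log\log n$ factors be removed from Theorem~\ref{thm:main} and Theorem~\ref{thm:sflower}?
\item Theorem~\ref{thm:cclower} relies on the length of the output and says nothing about the decision problem. Does deciding connectivity also take $\Omega(\log n)$ quantum cut queries?
\item Parity products cannot see edges of even weight, and we have proved Theorem~\ref{thm:main} only for simple graphs. Does the same bound hold for arbitrary nonnegative integer weights?
\end{enumerate}

\end{document}
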